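\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\xx}{\mathsf{x}}

\title{Arbitrary dynamics in the age-structured logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gurtin--MacCamy equation with density-independent fertility and with a mortality that is an increasing affine function of the total population size. Its nonlinearity is one-dimensional and monotone, and it has at most one positive steady state. We prove that the equation is nevertheless dynamically universal. Every diffeomorphism of a compact manifold is, up to an arbitrarily small $C^1$ perturbation, the return map of the equation on an asymptotically stable invariant manifold. This holds for an open set of vital rates, for which the positive steady state is exponentially stable. For the proof we construct a delay equation that iterates a prescribed map on a train of pulses, and we show that non-negative vital rates can reproduce it. As applications we obtain any finite number of stable cycles, and robustly chaotic attractors of arbitrarily large dimension.
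\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ARBITRARY DYNAMICS IN THE AGE-STRUCTURED LOGISTIC EQUATION}{ARBITRARY DYNAMICS IN THE AGE-STRUCTURED LOGISTIC EQUATION}

\section{Introduction of the problem}
Once a nonlinear evolution equation is known to have a positive steady state, one wants to know how much this state reveals about the other solutions. The question is pressing in structured population dynamics, where steady states can often be found from one or two scalar equations while little else can be computed. For a single population regulated only by crowding, one may hope that age structure can at worst replace logistic convergence by a simple oscillation. We show that it can produce essentially any finite dimensional behaviour.

Calsina and Farkas \cite{CF} write structured population models in the form
\begin{equation*}
\frac{du}{dt}=\mathcal{A}_{E(u)}\,u,\qquad E(u)\in\R^n,
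\end{equation*}
where each $\mathcal{A}_{\bf u}$ generates a positive semigroup. They grade the steady state problem by the dimension of the nonlinearity, by the monotonicity of the spectral bound $s(\mathcal{A}_{\bf u})$, and by irreducibility. The simplest case is that of a one-dimensional monotone nonlinearity. Its basic example is the logistic form of the model of Gurtin and MacCamy \cite{GM}:
\begin{equation}\label{model}
\begin{aligned}
&p_t(a,t)+p_a(a,t)=-\big(f(a)+\eta(a)T(t)\big)\,p(a,t),\qquad 0<a<a_m<\infty,\\
&p(0,t)=\int_0^{a_m}\beta(a)p(a,t)\,da,\qquad T(t)=\int_0^{a_m}p(a,t)\,da .
\end{aligned}
\end{equation}
Here $f$ is the natural mortality, $\eta$ the sensitivity to crowding and $\beta$ the fertility. We call $(f,\eta,\beta)$ \emph{admissible} if the three functions are smooth on $[0,a_m]$, with $f,\beta\ge0$ and $\eta>0$. Then \eqref{model} generates a continuous semiflow $S(t)$ on $L^1_+(0,a_m)$, and on bounded time intervals solutions depend on their initial data in a locally Lipschitz way \cite{I,W}. A positive steady state corresponds to a root $T>0$ of
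\begin{equation}\label{R}
\int_0^{a_m}\beta(a)\exp\left\{-\int_0^a\big(f(s)+\eta(s)T\big)\,ds\right\}da=1,
\end{equation}
so there is at most one.

If $\eta$ is constant the model is separable, and under mild conditions its non-trivial solutions converge to the steady state \cite{BI,Ma}. It has long been known that age-specific interactions can destabilise steady states and create periodic solutions \cite{Pr}; see \cite{MR} for the Hopf bifurcation theory, and \cite{LX} for recent work on the stability and instability of a unique steady state in a nonlocal model. Complicated behaviour is usually associated with overcompensation or other non-monotone feedback, as in \cite{GOI,LW}. Indeed, differential equations with one delay and monotone feedback obey a Poincar\'e--Bendixson theorem \cite{MS}. As far as we know, no chaotic invariant set has been established for \eqref{model}.

Our main result, Theorem \ref{main}, is the following. \emph{Given any diffeomorphism $F$ of any compact manifold, there is an open set of vital rates for which \eqref{model} has an exponentially stable positive steady state, and also an asymptotically stable invariant manifold whose return map is as close to $F$ in $C^1$ as we wish.} Theorems of this kind are known for competitive systems \cite{Sm}, parabolic equations \cite{Po} and delay equations \cite{FM,Ry}, where the dynamics is written into a freely chosen nonlinearity. They are also known for Lotka--Volterra systems \cite{KV}, where many interaction variables are available. In \eqref{model} the nonlinearity is a fixed quadratic term, there is one interaction variable, and we can only choose three non-negative functions of age.

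We encode a point $x$ of the manifold in the shape of a short pulse of $T$. Old age classes record the pulse through their survival. After a long delay, their offspring produce the pulse that encodes $F(x)$. There are two obstacles. A cohort accumulates the effect of crowding at all earlier ages, so its age classes cannot act independently. Moreover, survival decreases with $T$ and fertility is non-negative, so all contributions have the same sign. We overcome the first obstacle by a hierarchy of sensitivities, and the second by making the population respond very weakly to slowly varying inputs.

In Section 2 we construct a pulse repeater, describe the dynamics of all equations close to it, and prove an approximation result. In Section 3 we choose the vital rates and prove the main theorem. Section 4 contains applications.

\section{General results}
Throughout this section $M\subset\R^n$ is a compact smooth manifold without boundary, possibly disconnected or finite, and $F$ is a $C^\infty$ diffeomorphism of $M$. We denote by $\pi$ the nearest point projection onto $M$, and we use the maximum norm on $\R^2$.

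There are two parameters, a small $\eps>0$ and a delay $P\ge P_0$, where $P_0\ge100$ satisfies $\eps^{-40/P_0}\le2$. Constants $C$ do not depend on $\eps$ or $P$, and $\eps$ is assumed to be small in terms of them. Constants $C_*$ may depend on the equation under consideration.

\subsection{Pulses and a repeater}
Choose $\chi_0\in C_c^\infty(-1,1)$ and $\ell_0\in C_c^\infty(0,1)$ such that, with $h_0=\chi_0''$, the set $\{\ell_0*h_0\ge1\}$ is an interval with left endpoint $0$, and $(\ell_0*h_0)'\neq0$ at both endpoints. For example, let $h_0$ cross the level $1$ exactly twice, transversally and first at $-1/2$, and let $\ell_0$ be a narrow mollifier centred near $1/2$.

Next choose linearly independent $\chi_1,\dots,\chi_n\in C_c^\infty(-3,-2)$, and put $h_j=\chi_j''$. We take them so small that $|\ell_0*\sum_{j\ge1}x_jh_j|<1/2$ for all $x\in M$. Choose $\ell_1,\dots,\ell_n\in C_c^\infty(2,3)$ with $(\ell_i*h_j)(0)=\delta_{ij}$. We define the \emph{pulse} $Y_x$ and the number $\rho$ by
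\begin{equation*}
Y_x=h_0+\sum_{j=1}^nx_jh_j\quad(x\in M),\qquad \rho=1+\max_{x\in M}\|Y_x\|_\infty .
\end{equation*}
Let $\Phi_0=1$, and let $(\Phi_1,\dots,\Phi_n)$ be a smooth map on $\R^n$ that equals $F\circ\pi$ near $M$.

Let $V$ be the set of $\varphi\in C[-10,10]$ at distance less than $2r$ from some $Y_x$. We fix $r<1/4$ so small that $r\|\ell_0\|_1<1/2$ and the following holds for $\varphi\in V$ and $z$ near $0$. The function $\ell_0*\varphi$ takes the value $1+z$ exactly twice in $[-5,5]$. It does so first at a time $\sss^z(\varphi)\in(-1,1)$, with derivative at least $c_\circ>0$, and then with negative derivative. The vector $((\ell_i*\varphi)(\sss^z(\varphi)))_{i=1}^n$ lies in the region where $(\Phi_1,\dots,\Phi_n)=F\circ\pi$, and we denote its projection onto $M$ by $\xx^z(\varphi)$.

By the implicit function theorem, $\sss^z(\varphi)$ and $\xx^z(\varphi)$ are smooth in $(z,\varphi)$, with bounded derivatives of each order. We omit the superscript when $z=0$. Then $\sss(Y_x)=0$ and $\xx(Y_x)=x$.

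Two functions within distance $r$ of the set of pulses are either at distance at least $r$ from each other, or are joined by a segment in $V$. Hence, for such functions, bounds on a map and its derivative in $V$ give Lipschitz bounds. Integrating $D\sss$ and $D\xx$ along the segment from $Y_x$ to $Y_x+e$, we obtain for $\|e\|,\|e'\|\le r$
\begin{equation}\label{second}
\begin{aligned}
|\sss(Y_x+e)-\sss(Y_{x'}+e')|&+|\xx(Y_x+e)-x-\xx(Y_{x'}+e')+x'|\\
&\le C\|e-e'\|+C\|e\|\,|x-x'| .
\end{aligned}
\end{equation}

Let $H$ be smooth, with $H(z)=0$ for $z\le0$ and $H(z)=z$ for $z\ge c_\circ$. Let $J\ge0$ be a mollifier with small support. The \emph{repeater} is the operator
\begin{equation}\label{G}
\G(y)=\sum_{j=0}^nh_j*g_j(y),\qquad g_j(y)=J(\ell_0*y-1)\,H(\ell_0'*y)\,\Phi_j(\ell_1*y,\dots,\ell_n*y).
\end{equation}
Note that $\G(y)=0$ if $|y|\le r$.

A continuous function $\xi=(y,v):\R\to\R^2$ is a \emph{pulse train up to time $\bar t$} if there are $z_k\in M$ and $t_k\in\R$, $k\in\mathbb{Z}$, such that
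\begin{equation*}
|t_{k+1}-t_k-P|\le1,\qquad \Big|\xi(t)-\Big(\sum_kY_{z_k}(t-t_k),0\Big)\Big|\le r\quad\text{for } t\le\bar t .
\end{equation*}
If $\bar t=\infty$ we simply call $\xi$ a pulse train. We put $\varphi_k=y(t_k+\cdot)|_{[-10,10]}$, and we call $s_k=t_k+\sss(\varphi_k)$ the \emph{crossing times} and $x_k=\xx(\varphi_k)$ the \emph{codes}. The $s_k$ are exactly the times at which $\ell_0*y$ crosses $1$ upwards. Thus, up to the numbering, the $s_k$ and $x_k$ depend only on $\xi$.

\begin{lemma}\label{repeater}
We can choose $J$, depending on $\eps$ but not on $P$, so that every pulse train satisfies $\G(y)=\sum_kW(\varphi_k)(\cdot-t_k)$. Here $W(\varphi)$ is an average of functions $Y_x(\cdot-s)$ with $x\in M$ and $|s|<1$, and
\begin{equation*}
W(\varphi)=Y_{F(\xx(\varphi))}(\cdot-\sss(\varphi))+W_1(\varphi),
\end{equation*}
where $W_1:V\to C_b(\R)$ and its derivative are bounded by $\eps$.
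\end{lemma}
\begin{proof}
Outside the intervals $[t_k-5,t_k+5]$ we have $\ell_0*y<1/2$, so that $g_j(y)=0$. Inside such an interval, the factor $H$ removes the downward crossing. Near the upward crossing we substitute $z=\ell_0*y-1$. This gives the formula for $\G(y)$, with
\begin{equation*}
W(\varphi)=\int J(z)\,Y_{F(\xx^z(\varphi))}(\cdot-\sss^z(\varphi))\,dz .
\end{equation*}
The function multiplying $J(z)$ has bounded first and second derivatives in $(z,\varphi)$. It therefore suffices to make the support of $J$ small enough.
\end{proof}

\begin{lemma}\label{persist}
Let $\xi=(y,v)$ be continuous and a pulse train up to some time. Assume that
\begin{equation}\label{approxeq}
|\xi(t)-(\G(y)(t-P),0)|\le2\eps\quad\text{for all } t\le\bar t .
\end{equation}
Then $\xi$ is a pulse train up to time $\bar t$, and $|\xi|\le\rho-1/2$ up to that time. If $\bar t=\infty$, then
\begin{equation}\label{C0}
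|s_{k+1}-s_k-P|+|x_{k+1}-F(x_k)|\le C\eps,\qquad \Big|\xi-\Big(\sum_kY_{x_k}(\cdot-s_k),0\Big)\Big|\le C\eps .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\xi$ is a pulse train up to time $t'\le\bar t$. For $t\le t'+P/2$, the value $\G(y)(t-P)$ involves only pulses with $t_k+20\le t'$. By Lemma \ref{repeater}, $\xi$ is within $3\eps$ of
\begin{equation*}
\Big(\sum_kY_{F(x_k)}(\cdot-s_k-P),0\Big)
\end{equation*}
up to time $\min\{\bar t,t'+P/2\}$. Reading off the crossing times and codes from this representation gives the first inequality in \eqref{C0} for the pulses involved. In particular the times $s_k+P$ satisfy the spacing condition, so $\xi$ is a pulse train up to that later time. All assertions follow by induction.
\end{proof}

\subsection{Equations close to a delayed repeater}
For a function $\psi$ on $\R$ and a measure $\mu$ on $[0,\infty)$ we put
\begin{equation*}
\|\psi\|_t=\sup_{s\le t}\eps^{(t-s)/P}|\psi(s)|,\qquad |\mu|_P=\int\eps^{-\tau/P}\,d|\mu|(\tau).
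\end{equation*}
Let $\mathcal{B}=\{\xi\in C(\R,\R^2):|\xi|\le\rho\}$. For an operator $Z$ on $\mathcal{B}$ that commutes with translations, let $\nn{Z}$ be the least $c$ such that
\begin{equation*}
|Z(\xi)(t)|\le c,\qquad |Z(\xi)(t)-Z(\xi')(t)|\le c\,\|\xi-\xi'\|_t\qquad(\xi,\xi'\in\mathcal{B},\ t\in\R).
\end{equation*}
If $\nn{Z}<\infty$ then $Z$ is causal, and $\nn{\mu*Z}\le|\mu|_P\nn{Z}$.

We consider an equation $\xi=\N(\xi)$ under two hypotheses.
\begin{itemize}
\item[(H1)] $\N(\xi)(t)$ is a fixed $C^1$ functional of the segment $\xi(t+\cdot)|_{[-a_m,0]}$. The derivative $\frac{d}{dt}\N(\xi)(t)$ exists and is also a fixed functional of this segment. Both functionals are Lipschitz on bounded sets.
\item[(H2)] There is a matrix-valued measure $\LL$ on $[0,\infty)$, with $|\LL|_P<\infty$ and with a finite measure as convolution inverse, such that
\begin{equation*}
\LL*(\xi-\N(\xi))=\xi-(\G(y)(\cdot-P),0)-R(\xi)\quad(\xi\in\mathcal{B}),\qquad\nn{R}\le\eps .
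\end{equation*}
\end{itemize}
For $\xi\in\mathcal{B}$, the equation $\xi=\N(\xi)$ on $\R$ is thus equivalent to
\begin{equation}\label{eq}
\xi=(\G(y)(\cdot-P),0)+R(\xi).
\end{equation}
The next theorem says that the pulse trains solving \eqref{eq} form a copy of $M$, up to translation. The uniqueness and smoothness arguments are versions of the classical cone method \cite{HPS}. We give them in full because the estimates must be uniform in $P$.

\begin{theorem}\label{manifold}
Assume (H1) and (H2), and let $\eps$ be small enough. For every $x\in M$ there is exactly one pulse train $\iota(x)$ that solves $\xi=\N(\xi)$ on $\R$ and has $s_0=0$ and $x_0=x$. For every compact interval $I$, the map $x\mapsto\iota(x)|_I\in C(I,\R^2)$ is $C^1$. The functions $\tau(x)=s_1$ and $\widetilde F(x)=x_1$ are $C^1$, and $\|\widetilde F-F\|_{C^1}\le C\eps$.
\end{theorem}
\begin{proof}
\emph{Step 1: existence.} For $x\in M$ put $\xi^0=(\sum_kY_{F^k(x)}(\cdot-kP),0)$. Let $\vartheta$ be the piecewise linear function that increases from $0$ to $1$ on $[-P/2,1-P/2]$ and is constant elsewhere. We solve
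\begin{equation}\label{launch}
\xi=(1-\vartheta)\xi^0+\vartheta\big[(\G(y)(\cdot-P),0)+R(\xi)\big]
\end{equation}
successively on intervals of length $P/2$. On each of them the term containing $\G$ is already known, and $R$ is a contraction. The inequality \eqref{approxeq} holds, so by Lemma \ref{persist} the construction continues indefinitely. It yields a pulse train, which depends continuously on $x$ in each norm $\|\cdot\|_t$.

By Lemma \ref{repeater} and the translation invariance of $R$, the number $\sup|\xi(\cdot+\sigma)-\xi|$ is at most $C|\sigma|$ plus $\eps$ times itself. So $\xi$ is Lipschitz with a constant $C$. The same argument applies to every pulse train that solves \eqref{eq}.

The codes $x_k$ of the solution of \eqref{launch} are continuous functions of $x$. By \eqref{C0}, $x_0$ is uniformly close to the identity and $x_{k+1}$ is uniformly close to $F\circ x_k$. Hence $x_k:M\to M$ is homotopic to $F^k$, and it is onto by the theory of the degree modulo $2$. Given $z\in M$, choose for each $k$ a solution with $x_k=z$, and translate it so that $s_k=0$. As $k\to\infty$, a subsequence converges locally uniformly, and hence in each norm $\|\cdot\|_t$. The limit is a pulse train that solves \eqref{eq} and has code $z$ at time $0$.

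\emph{Step 2: comparison over one period.} Let $\xi,\xi'$ be pulse trains that solve \eqref{eq}, and put
\begin{equation*}
d_k=|x_k-x_k'|,\qquad D_k=\|\xi(s_k+\cdot)-\xi'(s_k'+\cdot)\|_{10}.
\end{equation*}
Then $d_k\le CD_k$. We claim that
\begin{equation}\label{step}
|(s_{k+1}-s_k)-(s_{k+1}'-s_k')|+|x_{k+1}-F(x_k)-x_{k+1}'+F(x_k')|\le C\eps D_k,
\end{equation}
and that there is a constant $C_0\ge1$, independent of $\eps$ and $P$, with
\begin{equation}\label{cone}
D_{k+1}\le C_0(d_k+\eps D_k),\qquad d_k\le C_0(d_{k+1}+\eps D_k).
\end{equation}

We may assume that $k=0$ and $s_0=s_0'=0$. By \eqref{C0} we may take $t_k=s_k$ in Lemma \ref{repeater}. Put $e=\xi-(Y_{F(x_0)}(\cdot-P),0)$, and define $e'$ likewise. On $[10,P+20]$ we have
\begin{equation*}
e=(W_1(\varphi_0)(\cdot-P),0)+R(\xi),
\end{equation*}
so $|e|\le2\eps$ there. Times $t\le10$ contribute at most $\eps D_0$ to $\|e-e'\|_{P+20}$. Therefore
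\begin{equation*}
\|e-e'\|_{P+20}\le C\eps D_0+\eps\|\xi-\xi'\|_{P+20},\qquad \|\xi-\xi'\|_{P+20}\le Cd_0+\|e-e'\|_{P+20}.
\end{equation*}
It follows that
\begin{equation*}
\|e-e'\|_{P+20}\le C\eps D_0,\qquad \|\xi-\xi'\|_{P+20}\le C(d_0+\eps D_0).
\end{equation*}
Applying \eqref{second} to the windows $y(P+\cdot)$ and $y'(P+\cdot)$ gives \eqref{step}. Since $\xi'$ is Lipschitz, we have $D_1\le2\|\xi-\xi'\|_{P+20}+C|s_1-s_1'|$, which gives the first inequality in \eqref{cone}. The second follows from \eqref{step}, because $F^{-1}$ is Lipschitz.

\emph{Step 3: uniqueness.} Suppose that $D_{k+1}>2C_0^2d_{k+1}$. Then \eqref{cone} gives $D_{k+1}<4C_0^2\eps D_k$ and $d_k<3C_0\eps D_k$. In particular $D_k>2C_0^2d_k$. By backward induction,
\begin{equation}\label{blow}
D_0>2C_0^2d_0\quad\Longrightarrow\quad D_{-k}\ge(4C_0^2\eps)^{-k}D_0\quad(k\ge0).
\end{equation}
Since $D_{-k}\le2\rho$, we conclude that $D_0\le2C_0^2d_0$, and likewise $D_k\le2C_0^2d_k$ for all $k$.

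If $s_0=s_0'=0$ and $x_0=x_0'$, then $\xi=\xi'$ up to time $10$. By (H1) and Gronwall's inequality they agree for all times. So $\iota$ is well defined, and \eqref{step} shows that $\widetilde F-F$ has Lipschitz constant at most $C\eps$.

\emph{Step 4: smoothness.} Put $\Lambda=2C_0$. By \eqref{cone} and Step 3, $d_k\le\Lambda d_{k+1}$. So for $\xi=\iota(x)$ and $\xi'=\iota(x')$, both $D_{-k}$ and $|s_{-k}-s_{-k}'|$ are at most $C\Lambda^k|x-x'|$. Hence
\begin{equation}\label{growth}
|\iota(x)(t)-\iota(x')(t)|\le C_*\Lambda^{2|t|/P}|x-x'|\qquad(t\le0).
\end{equation}

Fix $\xi=\iota(x)$. Let $\psi=(\psi_1,\psi_2)$ be a continuous solution of $\psi=D\N(\xi)\psi$ that is $O(\Lambda^{2|t|/P})$ as $t\to-\infty$. We may assume $\eps\Lambda^2\le1$, so that $\|\psi\|_t<\infty$. Convolution with $\LL$ shows that $\psi$ solves the linearisation of \eqref{eq}. We have $|DR(\xi)\psi(t)|\le\eps\|\psi\|_t$: for bounded $\psi$ this follows from (H2), and in general by truncation.

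Define the variations of the crossing times and codes by
\begin{equation*}
\sigma_k=D\sss(\varphi_k)\psi_1(s_k+\cdot),\qquad u_k=D\xx(\varphi_k)\psi_1(s_k+\cdot).
\end{equation*}
The time derivative $\dot\xi$ is such a solution, with $|\dot\xi|\le C$, $\sigma_k=-1$ and $u_k=0$. We now put
\begin{equation*}
d_k=|u_k|,\qquad D_k=\|\psi+\sigma_k\dot\xi\|_{s_k+10},
\end{equation*}
and claim that \eqref{cone} holds again, with $C_0$ chosen to serve both cases.

To see this, take $k=0$, and add a multiple of $\dot\xi$ to $\psi$ so that $\sigma_0=0$. This does not change any $d_k$ or $D_k$. Put
\begin{equation*}
e=\psi-\Big(\sum_{j\ge1}(DF(x_0)u_0)_j\,h_j(\cdot-P),0\Big).
\end{equation*}
On $[10,P+20]$ we have $e=((DW_1(\varphi_0)\psi_1)(\cdot-P),0)+DR(\xi)\psi$. As in Step 2, this gives $\|e\|_{P+20}\le C\eps D_0$. The window $y(P+\cdot)$ is within $2\eps$ of $Y_{F(x_0)}$. At $Y_z$, the derivative of $(\sss,\xx)$ sends $\sum_{j\ge1} q_jh_j$ to $(0,q)$ for $q\in T_zM$. Hence
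\begin{equation*}
|\sigma_1|+|u_1-DF(x_0)u_0|\le C\eps D_0,
\end{equation*}
and \eqref{cone} follows. Consequently \eqref{blow} holds too.

Here $D_{-k}=O(\Lambda^{4k})$, and we may assume $4C_0^2\eps\Lambda^4<1$. So $\sigma_0=0$ and $u_0=0$ force $D_0=0$. Then $\psi=0$ up to time $10$, and for all times by \eqref{eq} linearised. Thus a solution $\psi$ with the stated growth and with $\sigma_0=0$ is determined by $u_0$.

Finally, let $z_i\ne z_i'$ tend to $x$, with $(z_i-z_i')/|z_i-z_i'|\to u\in T_xM$. By \eqref{growth}, (H1) and Gronwall's inequality, the quotients $(\iota(z_i)-\iota(z_i'))/|z_i-z_i'|$ are bounded and equicontinuous on compact intervals. Each limit point is a solution $\psi$ as above, with $\sigma_0=0$ and $u_0=u$. So the quotients converge, and the limit depends linearly on $u$. This means that $x\mapsto\iota(x)|_I$ is strictly differentiable at every point, and hence $C^1$. The functions $\tau$ and $\widetilde F$ are smooth functions of $\iota(x)|_{[P-10,P+10]}$. The bound on $\widetilde F-F$ follows from \eqref{C0} and Step 3.
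\end{proof}

\subsection{Intermezzo - An approximation result}
We now describe the operators that the survival of a cohort can produce. A \emph{cascade} is a finite sequence of non-negative kernels $c_1,\dots,c_I\in C_c^\infty(0,3)$. Its \emph{outputs} are
\begin{equation}\label{Z}
Z_i(y)(t)=\exp\Big\{-\sum_{l\le i}(c_l*y)\big(t-2P(i-l)\big)\Big\}-1,
\end{equation}
and its \emph{strength} is $\sum_l\eps^{-2(I+1-l)}\|c_l\|_1$. For a fixed cascade, $\nn{Z_i}$ is bounded uniformly in $P\ge P_0$.

Extracting monomials from a nonlinear function at small amplitude is a familiar device in the theory of neural networks \cite{LLPS}. For polynomial approximation of operators with fading memory see \cite{BC}. The additional point here is that each stage sees all the earlier ones.

\begin{lemma}\label{cascade}
For every $\eps'>0$ there are a cascade and real numbers $d_{ij}$ such that
\begin{equation*}
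\nn{g_j-\textstyle\sum_id_{ij}Z_i}\le\eps'\qquad(0\le j\le n,\ P\ge P_0).
\end{equation*}
\end{lemma}
\begin{proof}
Call an operator $X$ \emph{attainable} if for every $\eps'>0$ there are a cascade of strength at most $\eps'$ and numbers $d_i$ with $\nn{X-\sum d_iZ_i}\le\eps'$ for all $P\ge P_0$.

Suppose that we place a cascade of strength $\varsigma$ in front of a given cascade with $I$ stages. The outputs of the front cascade do not change. The total strength exceeds that of the given cascade by $\eps^{-2I}\varsigma$. The exponent in the $i$th output of the given cascade acquires a term $U$ with $\nn{U}\le2\rho\,\eps^{-2(i-1)}\varsigma$. So these outputs change by $O(\varsigma)$, uniformly in $P$ and in the length of the front cascade.

Choosing cascades from back to front, we see that finitely many attainable operators can be approximated with a single cascade. In particular the attainable operators form a linear space. This space is closed under limits in $\nn{\cdot}$ that are uniform in $P$.

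Let $u=c*y$ with $0\le c\in C_c^\infty(0,3)$. We show by induction that $u^k$ is attainable for every $k\ge1$. The one-stage cascade $\varsigma c$ has output $Z=e^{-\varsigma u}-1$, and
\begin{equation*}
k!\,(-\varsigma)^{-k}Z=u^k+q_\varsigma(u)+O(\varsigma).
\end{equation*}
Here $q_\varsigma$ is a polynomial of degree less than $k$ without constant term, and the remainder is measured in $\nn{\cdot}$. We fix a small $\varsigma$. Then we place in front a cascade of very small strength that approximates $-q_\varsigma(u)$, which exists by the induction hypothesis. This proves the claim.

Every kernel in $C_c^\infty(0,3)$ is a difference of two non-negative ones. By polarisation, a product $\prod_{l=1}^k(c_l*y)$ with $c_l\ge0$ is a linear combination of $k$th powers $(c*y)^k$ with $c\ge0$. Hence every polynomial without constant term in $\ell_0*y,\ \ell_0'*y,\ \ell_1*y,\dots,\ell_n*y$ is attainable. Each $g_j$ is a smooth function of these bounded variables and vanishes at the origin. So it is attainable by the Weierstrass theorem in $C^1$.
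\end{proof}

\section{The logistic equation formulated as a renewal system}
Let $b(t)=\int_0^{a_m}\beta(a)p(a,t)\,da$ be the birth rate. For $t\ge a_m$, integration along characteristics gives
\begin{equation}\label{char}
p(a,t)=b(t-a)\exp\left\{-\int_0^a\big(f(s)+\eta(s)T(t-a+s)\big)\,ds\right\}.
\end{equation}
With $p$ defined by \eqref{char}, the pair $(T,b)$ solves the renewal system
\begin{equation}\label{renewal}
T(t)=\int_0^{a_m}p(a,t)\,da,\qquad b(t)=\int_0^{a_m}\beta(a)p(a,t)\,da .
\end{equation}
Conversely, a continuous positive solution of \eqref{renewal} on $\R$ defines a complete orbit of \eqref{model} through \eqref{char}.

For every admissible triple, the system \eqref{renewal} satisfies (H1). Indeed, the time derivative of its second right-hand side is
\begin{equation*}
\beta(0)b(t)-\beta(a_m)p(a_m,t)+\int_0^{a_m}\big[\beta'(a)-\beta(a)(f(a)+\eta(a)T(t))\big]p(a,t)\,da ,
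\end{equation*}
and the first is the case $\beta=1$. We now arrange (H2).

\begin{proposition}\label{rates}
For every small $\eps>0$ there are $P\ge P_0$, $a_m>0$, an admissible triple, and an invertible affine change of variables $(T,b)\mapsto\xi$, such that \eqref{renewal} becomes an equation $\xi=\N(\xi)$ satisfying (H2), with $T,b>0$ on $\mathcal{B}$. The same holds, in the same variables, for all admissible triples sufficiently close to this one in $L^1$.
\end{proposition}
\begin{proof}
\emph{Step 1: removing the negative weights.} Let $G^\flat(\tau)=\tau^2e^{-\tau}/2$ for $\tau\ge0$, extended by zero. The function $G=(G^\flat)''$ is integrable and has Laplace transform $\lambda^2/(\lambda+1)^3$. Put $\gamma_j=(1+\frac{d}{d\tau})^3\chi_j$. Then $G*\gamma_j=h_j$.

Apply Lemma \ref{cascade} with $\eps'$ so small that $2\eps^{-1}\eps'\sum_j\|h_j\|_1<\eps/8$. Let $0\le B\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. There is a number $A$ such that, for all $L\ge3$,
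\begin{equation*}
\tilde\kappa_i=\sum_jd_{ij}\gamma_j+A\,B(\cdot/L)\ \ge0\qquad(1\le i\le I).
\end{equation*}
The added term is almost annihilated by $G$, since $\|G*B(\cdot/L)\|_1\le\|B''\|_1/L$.

Put $G_\nu(\tau)=e^{-\nu\tau}G(\tau)$. Choosing first $L$ large and then $\nu>0$ small, we can make the norms $\|G_\nu*\tilde\kappa_i-\sum_jd_{ij}h_j\|_1$ as small as we please. Let $\kappa_i=\tilde\kappa_i(\cdot-P)$. We have
\begin{align*}
\sum_iG_\nu*\kappa_i*Z_i-\G(y)(\cdot-P)
={}&\sum_i\Big(G_\nu*\tilde\kappa_i-\sum_jd_{ij}h_j\Big)(\cdot-P)*Z_i\\
&+\sum_jh_j(\cdot-P)*\Big(\sum_id_{ij}Z_i-g_j\Big).
\end{align*}
As $P\to\infty$, the norm $|\cdot|_P$ of each kernel in the first sum tends to $\eps^{-1}$ times its $L^1$ norm, while $\nn{Z_i}$ stays bounded. We can therefore fix $L$ and $\nu$ so that, for all large $P$,
\begin{equation}\label{est1}
\nn{\textstyle\sum_{i=1}^IG_\nu*\kappa_i*Z_i-\G(y)(\cdot-P)}<\eps/4 .
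\end{equation}

\emph{Step 2: the linear part.} Put $\alpha=3+\nu$, and for $\tau\ge0$ let
\begin{equation*}
e_\alpha(\tau)=e^{-\alpha\tau},\qquad K(\tau)=(3+\tau)e^{-\nu\tau}.
\end{equation*}
Their Laplace transforms satisfy $\widehat G_\nu\,(\lambda+\alpha+\widehat K)=1$. Let $\mathbf 1$ be the unit mass at $0$. Then $\mathbf 1-G_\nu*K$ has the convolution inverse $\mathbf 1+e_\alpha*K$, and for bounded $y$ and $Q$
\begin{equation}\label{filter}
(\mathbf 1-G_\nu*K)*(y-e_\alpha*Q)=y-G_\nu*(Q+K*y).
\end{equation}

Fix a smooth non-increasing function $\omega$ on $[0,\infty)$, with $\omega(0)=1$ and $\omega=0$ on $[1,\infty)$. Let $w$ be the multiple of $e^{-\alpha a}\omega(a)$ that has integral $1$. Then $k=-w'/w(0)$ is a probability density. Define the matrix kernel $\mathbf K$, acting on pairs $(y,\hat v)$, by
\begin{equation}\label{Kmat}
\mathbf K*\binom{y}{\hat v}(t)=\int_0^1\binom{w(a)}{k(a)}\Big[\hat v(t-a)-\alpha\int_0^ay(t-\tau)\,d\tau\Big]da .
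\end{equation}
Since $1-\widehat k=\lambda\widehat w/w(0)$, we find
\begin{equation*}
\mathrm{Id}-\widehat{\mathbf K}=\begin{pmatrix}1+\alpha(1-\widehat w)/\lambda&-\widehat w\\ \alpha\widehat w/w(0)&\lambda\widehat w/w(0)\end{pmatrix},\qquad \det(\mathrm{Id}-\widehat{\mathbf K})=\frac{(\lambda+\alpha)\widehat w}{w(0)} .
\end{equation*}
We have $\widehat w(0)=1$, and $|\widehat k(\lambda)|<1$ for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. So the determinant has no zeros in the closed right half-plane. It is entire and tends to $1$ at infinity in $\operatorname{Re}\lambda\ge-1$. Hence it has no zeros in $\operatorname{Re}\lambda\ge-c$ for some $c>0$.

The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that an integrable kernel on $[0,\infty)$ has an integrable resolvent if this determinant has no zeros in $\operatorname{Re}\lambda\ge0$. Applied to $e^{c\tau}\mathbf K(\tau)$, it shows that $\mathbf 1-\mathbf K$ has a convolution inverse $\mathbf R$ with a finite exponential moment. The upper right entry of $\mathbf R$ is $w(0)e_\alpha$. We denote its lower right entry by $w(0)\Gamma$.

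\emph{Step 3: the old age classes.} Choose non-negative $\kappa^\flat\in C_c^\infty(0,\infty)$ and $c^\flat\in C_c^\infty(0,3)$ such that
\begin{equation*}
\rho\,\|G_\nu*(K-\kappa^\flat*c^\flat)\|_1<\eps/4 .
\end{equation*}
Now fix $P\ge P_0$ so large that:
\begin{itemize}
\item the last inequality holds with $|\cdot|_P$ in place of $\|\cdot\|_1$, and \eqref{est1} holds;
\item $\mathbf R$, $G_\nu$ and $K$ have finite norm $|\cdot|_P$;
\item $\kappa^\flat,\kappa_1,\dots,\kappa_I$ are supported in $(0,2P-3)$.
\end{itemize}
Place one more stage $c_0=\varsigma c^\flat$ in front of the cascade, and put $\kappa_0=\kappa^\flat/\varsigma$. Let $Z_0,\dots,Z_I$ now denote the outputs of the longer cascade, and define
\begin{equation*}
Q(y)=\sum_{i=0}^I\kappa_i*Z_i(y).
\end{equation*}
As $\varsigma\to0$, the term $\kappa_0*Z_0$ tends to $-\kappa^\flat*c^\flat*y$ in $\nn{\cdot}$, and the other outputs tend to their former values. So we can fix $\varsigma$ such that
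\begin{equation}\label{est2}
\nn{G_\nu*(Q(y)+K*y)-\G(y)(\cdot-P)}<\eps/2 .
\end{equation}
Next fix $\sigma\in(0,1)$ with $\sigma\nn{\Gamma*Q}<\eps/2$.

Put $A_i=1+2Pi$ and $a_m=A_{I+1}$. Define smooth non-negative functions $m$ and $\kappa$ on $[0,a_m]$ by
\begin{equation*}
m(A_i+3-\tau)=c_i(\tau)\ \ (0<\tau<3),\qquad \kappa(A_i+3+\tau)=\kappa_i(\tau)\ \ (0<\tau<2P-3)
\end{equation*}
for $0\le i\le I$, and by zero elsewhere. Comparison with \eqref{Z} shows that
\begin{equation}\label{Qform}
Q(y)(t)=\int_0^{a_m}\kappa(a)\left[\exp\left\{-\int_0^am(s)y(t-a+s)\,ds\right\}-1\right]da .
\end{equation}

\emph{Step 4: the vital rates.} For small $\delta>0$ define
\begin{equation*}
f=-\frac{\omega'}{\omega+\delta^2},\qquad \eta=\alpha+\frac m\delta,\qquad \beta=\frac{k+\delta\kappa/w(0)}{\big(1+\delta\|\kappa\|_1/w(0)\big)\,\Pi},
\end{equation*}
where $\Pi(a)=\exp\{-\int_0^a(f+\eta)\}$. This triple is admissible, and $\int\beta\Pi=1$. We have
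\begin{equation*}
\Pi=\frac{(\omega+\delta^2)\,e^{-\alpha a}}{1+\delta^2}\ \text{ on }[0,1],\qquad \Pi\le\delta^2\ \text{ on }[1,a_m].
\end{equation*}
So, with $b^*=1/\int\Pi$, we have $b^*\Pi=w+O(\delta^2)$ uniformly on $[0,a_m]$.

We introduce $\xi=(y,v)$ by
\begin{equation*}
T=1+\delta y,\qquad b=b^*(1+\delta\hat v),\qquad v=\sigma\hat v .
\end{equation*}
If $\delta\rho<\sigma$, then $T,b>0$ on $\mathcal{B}$. Formula \eqref{char} reads $p=b^*\Pi q$, where
\begin{equation*}
q(a,t)=\big(1+\delta\hat v(t-a)\big)\exp\left\{-\int_0^a\big(\delta\alpha+m(s)\big)y(t-a+s)\,ds\right\},
\end{equation*}
and \eqref{renewal} becomes
\begin{equation*}
y=\frac1\delta\int_0^{a_m}b^*\Pi\,(q-1)\,da,\qquad \hat v=\frac1\delta\int_0^{a_m}\beta\Pi\,(q-1)\,da .
\end{equation*}
For $a\le1$ we have $m=0$, so $(q-1)/\delta$ equals the bracket in \eqref{Kmat} up to $O(\delta)$. For all $a$, the function $q-1$ equals the bracket in \eqref{Qform} up to $O(\delta)$. Everything except $\delta$ has been fixed, and these operators have memory at most $a_m$. So the remainders are $O(\delta)$ in $\nn{\cdot}$, uniformly in $a$. The system is therefore
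\begin{equation*}
\binom y{\hat v}=\mathbf K*\binom y{\hat v}+\binom0{Q(y)/w(0)}+O(\delta).
\end{equation*}

Convolving the difference of its two sides with $\mathbf R$ gives
\begin{equation*}
\big(y-e_\alpha*Q(y),\ \hat v-\Gamma*Q(y)\big)+O(\delta).
\end{equation*}
We convolve the first component with $\mathbf 1-G_\nu*K$ and multiply the second by $\sigma$. These operations define the invertible measure $\LL$. By \eqref{filter}, the identity in (H2) holds with
\begin{equation*}
R(\xi)=\big(G_\nu*(Q(y)+K*y)-\G(y)(\cdot-P),\ \sigma\Gamma*Q(y)\big)+O(\delta).
\end{equation*}
By \eqref{est2} and the choice of $\sigma$, we have $\nn{R}<\eps$ when $\delta$ is small.

Finally, fix such a $\delta$. By \eqref{char}, a small change of $(f,\eta,\beta)$ in $L^1$ changes $\N$ by a small amount in $\nn{\cdot}$. Since $|\LL|_P<\infty$, the inequality $\nn{R}<\eps$ is preserved.
\end{proof}

We can now prove that the logistic equation is universal.

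\begin{theorem}\label{main}
Let $M$ be a compact smooth manifold without boundary, let $F$ be a $C^1$ diffeomorphism of $M$, and let $\mathcal{U}$ be a $C^1$ neighbourhood of $F$. Then there are $a_m>0$ and a non-empty set of admissible triples, relatively open in the $L^1$ norm, for each of which \eqref{model} has the following properties.
\begin{itemize}
\item[(i)] There is exactly one positive steady state, and it is locally exponentially stable.
\item[(ii)] There are a diffeomorphism $\widetilde F\in\mathcal{U}$, a $C^1$ embedding $j:M\to L^1(0,a_m)$ with positive values, and a $C^1$ function $\tau:M\to(0,\infty)$, such that
\begin{equation*}
S(\tau(x))\,j(x)=j(\widetilde F(x))\qquad(x\in M).
\end{equation*}
The map $(x,t)\mapsto S(t)j(x)$ is injective on $\{0\le t<\tau(x)\}$. Its image $\mathcal{M}$ is thus a compact invariant manifold, on which $S$ is conjugate to the suspension flow of $\widetilde F$ with return time $\tau$.
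\item[(iii)] $\mathcal{M}$ is asymptotically stable: it is Lyapunov stable and uniformly attracts a neighbourhood in $L^1_+(0,a_m)$.
\end{itemize}
\end{theorem}
\begin{proof}
Smooth diffeomorphisms are dense among $C^1$ diffeomorphisms, so we may assume that $F$ is smooth. We embed $M$ in some $\R^n$. We choose $\eps$ so small that Theorem \ref{manifold} applies and gives a diffeomorphism $\widetilde F\in\mathcal{U}$. We then take any triple provided by Proposition \ref{rates}.

(ii) Let $j(x)$ be the age distribution \eqref{char} at time $0$ associated with $\iota(x)$. It is a $C^1$ function of $x$. By uniqueness, $\iota(x)(\tau(x)+\cdot)=\iota(\widetilde F(x))$, which gives the return relation. The code $\widetilde F(x)$ is read from $T$ on $[P-10,P+10]$, so Lipschitz dependence on initial data gives
\begin{equation*}
|\widetilde F(x)-\widetilde F(x')|\le C_*\|j(x)-j(x')\|_1 .
\end{equation*}
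Hence $j$ is an embedding.

If $S(t)j(x)=S(t')j(x')$, then $\iota(x)(t+\cdot)$ and $\iota(x')(t'+\cdot)$ agree for positive times. They share a crossing time and its code, so they agree on $\R$. If $0\le t<\tau(x)$ and $0\le t'<\tau(x')$, comparing the last crossing at or before time $0$ gives $t=t'$ and $x=x'$. Note also that every pulse train solving \eqref{renewal} on $\R$ is a translate of some $\iota(x)$, and so defines an orbit in $\mathcal{M}$.

(iii) Let $\bar\xi\in\mathcal{B}$ solve \eqref{renewal} on $\R$, and let $\bar p_0$ be its age distribution at time $0$. For $p_0\in L^1_+$ close to $\bar p_0$, let $\xi(t)$, $t\ge0$, correspond to $S(t)p_0$. Define
\begin{equation*}
\xi^\sharp=\bar\xi\ \text{ for }t\le0,\qquad \xi^\sharp=\bar\xi+\min\{t/a_m,1\}\,(\xi-\bar\xi)\ \text{ for }t\ge0 .
\end{equation*}
Then $\zeta=\xi^\sharp-\N(\xi^\sharp)$ is supported in $[0,2a_m]$, and $|\zeta|\le C_*\|p_0-\bar p_0\|_1$. As long as $|\xi^\sharp|\le\rho$, hypothesis (H2) and causality give
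\begin{equation}\label{forced}
\xi^\sharp=(\G(y^\sharp)(\cdot-P),0)+R(\xi^\sharp)+\LL*\zeta .
\end{equation}

For $p_0$ in a small neighbourhood $\mathcal{O}$ of $\mathcal{M}$, we can take $\bar\xi$ to be a pulse train, with $|\LL*\zeta|\le\eps$. By Lemma \ref{persist}, $|\xi^\sharp|$ never reaches $\rho$, and $\xi^\sharp$ is a pulse train.

Now take any $p_i\in\mathcal{O}$ and $t_i\to\infty$. By (H1), a subsequence of the translates $\xi_i^\sharp(t_i+\cdot)$ converges locally uniformly. The limit is a pulse train that solves \eqref{renewal} on $\R$. By \eqref{char}, the corresponding subsequence of $S(t_i)p_i$ converges to a point of $\mathcal{M}$. Thus $\mathcal{M}$ attracts $\mathcal{O}$ uniformly. Since $\mathcal{M}$ is compact and invariant, continuity of the semiflow gives Lyapunov stability.

(i) The contraction $R$ has a unique fixed point $\xi^*\in\mathcal{B}$. It is constant, by translation invariance, and $|\xi^*|\le\eps$. Since $\G(y)=0$ for $|y|\le r$, it solves \eqref{eq} and gives a positive steady state $p^*$. There is no other, by \eqref{R}.

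Apply \eqref{forced} with $\bar\xi=\xi^*$. As long as $|\xi^\sharp|\le r$, we obtain
\begin{equation*}
(1-\eps)\|\xi^\sharp-\xi^*\|_t\le|\LL|_P\,\|\zeta\|_t\le C_*\,\eps^{t/P}\|p_0-p^*\|_1\qquad(t\ge0).
\end{equation*}
If $p_0$ is close to $p^*$, this estimate keeps $|\xi^\sharp|<r$ for all time. Exponential stability in $L^1$ then follows from \eqref{char}.
\end{proof}

\section{Applications}
We illustrate Theorem \ref{main} by some choices of $M$ and $F$. In each case the behaviour described coexists with a unique and exponentially stable positive steady state.

\subsection{Many stable cycles}
Let $M$ consist of $N$ points, and let $F$ be the identity. Then $\mathcal{M}$ is a union of $N$ disjoint periodic orbits, and we obtain the following.

\begin{corollary}
For every $N$ there is an open set of vital rates for which \eqref{model} has at least $N$ asymptotically stable periodic orbits.
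\end{corollary}

In particular, uniqueness and local stability of the positive steady state do not imply its global stability.

\subsection{Chaotic attractors}
If $F$ is structurally stable, we can choose $\mathcal{U}$ so that $\widetilde F$ is topologically conjugate to $F$. So every structurally stable diffeomorphism of a compact manifold occurs, up to conjugacy, as a return map of \eqref{model}.

Anosov diffeomorphisms form a $C^1$ open set and are structurally stable \cite[Chapter 18]{KH}. Take for $F$ the product of $N$ copies of a hyperbolic automorphism of the two-dimensional torus. This map is transitive, has dense periodic points and has positive entropy. These properties pass to suspension flows of conjugate maps.

\begin{corollary}
For every $N\ge1$ there is an open set of vital rates for which \eqref{model} has an asymptotically stable invariant manifold of dimension $2N+1$ with the following properties. The flow on it is topologically transitive, has dense periodic orbits and has positive topological entropy. Its return map is an Anosov diffeomorphism with $N$ expanding directions.
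\end{corollary}

Horseshoes and other hyperbolic sets of diffeomorphisms are realised in the same way, since they too persist under $C^1$ perturbations.

\subsection{Special classes of vital rates}
The set of triples in Theorem \ref{main} is open in $L^1$, so it contains triples of strictly positive polynomials. For these, the linear semigroups obtained by freezing $T$ are irreducible and eventually compact. Their spectral bound is strictly decreasing in $T$ and changes sign once. These are the most favourable hypotheses in the framework of \cite{CF}.

The set also contains triples in which $\beta$ vanishes outside an interval $[a_j,a_r]\subset(0,a_m)$. For these, \eqref{model} is the early human population model of \cite[Section 4.3]{CF}, with the additional mortality due to senescent individuals set to zero. That model is therefore universal as well.

\section{Discussion}
The dimension of the nonlinearity and the monotonicity of the feedback are effective tools for finding and counting steady states. Theorem \ref{main} shows that they place no bound on the number, the dimension or the complexity of attractors. In particular there is no Poincar\'e--Bendixson theorem for \eqref{model}. Any general convergence theorem must use quantitative information on how the vital rates depend on age, or a special structure such as separability.

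The mechanism is a pulse that regenerates itself after a long delay. Such pulses are familiar in delayed feedback systems \cite{YRSW}; here their shape also carries information. The sign restrictions of the model are circumvented because the linear response $G$ vanishes to second order at zero frequency. A broad positive fertility profile can then be added to a signed one at almost no cost, provided that the delay is long.

We stress the limits of the result. The vital rates we construct vary over many orders of magnitude, and the oscillations of $T$ are small. We do not claim that they describe a real population. We control the dynamics near $\mathcal{M}$ and near the steady state, but not the whole global attractor. Also, we realise diffeomorphisms through their suspensions. Arbitrary flows cannot be realised in the positive cone, since there is at most one positive steady state.

Finally, our $\eta$ depends on $F$, whereas a constant $\eta$ leads to convergence. It would be interesting to know whether every prescribed non-constant $\eta$ allows arbitrary dynamics for suitable $f$ and $\beta$. The hierarchy of sensitivities in Lemma \ref{cascade} is not available in that setting, and we leave the question open.

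\begin{thebibliography}{99}
\bibitem{BC} {\sc S. Boyd and L. O. Chua}, {\em Fading memory and the problem of approximating nonlinear operators with Volterra series}, IEEE Trans. Circuits Systems, 32 (1985), pp.~1150--1161.
\bibitem{BI} {\sc S. Busenberg and M. Iannelli}, {\em Separable models in age-dependent population dynamics}, J. Math. Biol., 22 (1985), pp.~145--173.
\bibitem{CF} {\sc \`A. Calsina and J. Z. Farkas}, {\em Positive steady states of evolution equations with finite dimensional nonlinearities}, SIAM J. Math. Anal., 46 (2014), pp.~1406--1426.
\bibitem{FM} {\sc T. Faria and L. T. Magalh\~aes}, {\em Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points}, Proc. Roy. Soc. Edinburgh Sect. A, 125 (1995), pp.~759--776.
\bibitem{GLS} {\sc G. Gripenberg, S.-O. Londen and O. Staffans}, {\em Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
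\bibitem{GOI} {\sc J. Guckenheimer, G. Oster and A. Ipaktchi}, {\em The dynamics of density dependent population models}, J. Math. Biol., 4 (1977), pp.~101--147.
\bibitem{GM} {\sc M. E. Gurtin and R. C. MacCamy}, {\em Non-linear age-dependent population dynamics}, Arch. Rational Mech. Anal., 54 (1974), pp.~281--300.
\bibitem{HPS} {\sc M. W. Hirsch, C. C. Pugh and M. Shub}, {\em Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{I} {\sc M. Iannelli}, {\em Mathematical Theory of Age-Structured Population Dynamics}, Giardini, Pisa, 1995.
\bibitem{KH} {\sc A. Katok and B. Hasselblatt}, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{KV} {\sc V. Kozlov and S. Vakulenko}, {\em On chaos in Lotka--Volterra systems: an analytical approach}, Nonlinearity, 26 (2013), pp.~2299--2314.
\bibitem{LW} {\sc B. Lani-Wayda and H.-O. Walther}, {\em Chaotic motion generated by delayed negative feedback, Part II: Construction of nonlinearities}, Math. Nachr., 180 (1996), pp.~141--211.
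\bibitem{LLPS} {\sc M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken}, {\em Multilayer feedforward networks with a nonpolynomial activation function can approximate any function}, Neural Networks, 6 (1993), pp.~861--867.
\bibitem{LX} {\sc Y. Lou and M.-Z. Xin}, {\em Stability and instability of the unique positive steady state for a nonlocal population equation}, arXiv:2610.02620, 2026.
\bibitem{MR} {\sc P. Magal and S. Ruan}, {\em Center manifolds for semilinear equations with non-dense domain and applications to Hopf bifurcation in age structured models}, Mem. Amer. Math. Soc., 202 (2009), no.~951.
\bibitem{MS} {\sc J. Mallet-Paret and G. R. Sell}, {\em The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay}, J. Differential Equations, 125 (1996), pp.~441--489.
\bibitem{Ma} {\sc P. Marcati}, {\em On the global stability of the logistic age-dependent population growth}, J. Math. Biol., 15 (1982), pp.~215--226.
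\bibitem{Po} {\sc P. Pol\'a\v{c}ik}, {\em High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations}, J. Differential Equations, 119 (1995), pp.~24--53.
\bibitem{Pr} {\sc J. Pr\"uss}, {\em On the qualitative behaviour of populations with age-specific interactions}, Comput. Math. Appl., 9 (1983), pp.~327--339.
\bibitem{Ry} {\sc K. P. Rybakowski}, {\em Realization of arbitrary vector fields on invariant manifolds of delay equations}, J. Differential Equations, 114 (1994), pp.~222--231.
\bibitem{Sm} {\sc S. Smale}, {\em On the differential equations of species in competition}, J. Math. Biol., 3 (1976), pp.~5--7.
\bibitem{W} {\sc G. F. Webb}, {\em Theory of Nonlinear Age-Dependent Population Dynamics}, Marcel Dekker, New York, 1985.
\bibitem{YRSW} {\sc S. Yanchuk, S. Ruschel, J. Sieber and M. Wolfrum}, {\em Temporal dissipative solitons in time-delay feedback systems}, Phys. Rev. Lett., 123 (2019), 053901.
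\end{thebibliography}

\end{document}
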